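\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{theorem}{\noindent{\sc Theorem.}\it}{\par\medskip}
\newenvironment{lemma}{\noindent{\sc Lemma.}\it}{\par\medskip}
\newenvironment{prop}{\noindent{\sc Proposition.}\it}{\par\medskip}
\def\Hy{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\g{{\mathfrak g}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\Tr{{\rm Tr}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{On the Smallest Congruence Quotients of Hyperbolic $4$-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least volume of a compact hyperbolic $4$-manifold defined by
congruence conditions. Such a manifold has Euler characteristic at least $8$,
and at least $16$ if it is orientable. Both values are attained, and we construct
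examples without a computer. Thus the records of Conder and Maclachlan cannot be
improved by congruence subgroups of any arithmetic lattice, and no congruence
hyperbolic $4$-manifold is a rational homology sphere. The proof combines
Prasad's volume formula, the subgroup structure of finite symplectic groups and
Hilbert reciprocity.
\end{abstract}

\maketitle

\section{Introduction}

The volume of a hyperbolic $4$-manifold $M$ equals $\frac{4\pi^2}{3}\chi(M)$, so
to find the smallest manifold is to find the least Euler characteristic.
Ratcliffe and Tschantz \cite{RT} showed that $\chi=1$ occurs for manifolds with
cusps. For compact manifolds the minimum is not known.

For twenty years the smallest compact example was the Davis manifold, with
$\chi=26$ \cite{Davis}. Belolipetsky \cite{B,BA} applied Prasad's volume formula
to the problem. He showed that a substantially smaller arithmetic manifold must be
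defined over $\Q(\sqrt5)$, and proposed to look for it among the subgroups of the
Coxeter group $[5,3,3,3]$. By a computer search, Conder and Maclachlan \cite{CM}
then found a non-orientable manifold with $\chi=8$, whose orientable double cover
has $\chi=16$. Long \cite{Long} obtained more examples of the same volume from the
quotient $Sp_4(4)$ of the Coxeter group. These are the smallest examples in the
literature. The searches were not exhaustive and give no lower bound. Emery
\cite{Em} excluded $|\chi|=2$ for compact orientable arithmetic manifolds of
dimension greater than $4$, but his argument does not apply in dimension $4$,
where the relevant zeta values have numerator $1$.

In this article we solve the problem for congruence subgroups. The main results
are Theorems~\ref{thm1} and \ref{thm2}. Together they say that {\it the least Euler
characteristic of a compact congruence hyperbolic $4$-manifold is $8$, and the least
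Euler characteristic of an orientable one is $16$}. No restriction is placed on the
commensurability class or on the level. We do not determine the minimum over all
arithmetic manifolds. A partial result on non-congruence subgroups is given
in~\ref{rem}.

The numerator argument of \cite{B}, which is also used in \cite{PY} and \cite{Em},
leaves five types of maximal groups. The same argument shows that the index of a
small manifold group has no large prime factor. Hence the reductions of the group
contain Coxeter tori, and this eventually forces its reduction modulo $2$ into a
Frobenius group of order $68$. The remaining question is whether an involution
which is present in the $2$-adic closure comes from a global involution. By Hilbert
reciprocity the answer depends only on whether a square root of the involution
preserves orientation. One sign gives the lower bound, and the other gives the
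example.

The idea of reducing to $Sp_4(4)$ is already in \cite{Long}. We do not claim that
our example differs from those of \cite{CM} and \cite{Long}. What is new is the
lower bound and the arithmetic description of a manifold which attains it.

\section{Arithmetic subgroups}

\subsection{}\label{def}
Let $k\neq\Q$ be a totally real field and $(V,Q)$ a quadratic space over $k$ which
has signature $(4,1)$ at the identity embedding and is positive definite at the
others. We put $B(x,y)=Q(x+y)-Q(x)-Q(y)$ and denote by $r_x$ the reflection in $x$.
The group $G=SO(V)$ satisfies $G(\R)\cong{\rm Isom}(\Hy^4)$. Up to conjugation, the
cocompact arithmetic lattices are the subgroups of such groups $G(k)$ which are
commensurable with $SO(L)$, where $L\subset V$ is a lattice over the ring of integers
$\cO$. Such a group is a {\it congruence group} if it contains
$\{g\in SO(L)\mid g\equiv1\bmod{\mathfrak a}\}$ for some ideal ${\mathfrak a}\ne0$.

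Let $\theta$ be the spinor norm. The group $\theta(G(k))$ consists of the square
classes which are positive at all non-identity embeddings \cite{BA}, and $g$
preserves the orientation of $\Hy^4$ if and only if $\theta(g)$ is totally positive.
The finite group $\theta(SO(L))$ is detected at finitely many finite places, so the
kernel of $\theta$ on $SO(L)$ is a congruence group. It follows that using $Spin(V)$
in the definition gives the same class of groups, and that the orientable double
cover of a congruence manifold is a congruence manifold. We also recall that a
compact orientable hyperbolic $4$-manifold has signature $0$, and hence even Euler
characteristic.

\subsection{}\label{LT}
From now on $k=\Q(\sqrt5)$, $\cO=\Z[\phi]$ with $\phi=(1+\sqrt5)/2$, and $\sigma$ is
the non-identity embedding. The narrow class number of $k$ is $1$, and totally
positive units are squares. At a finite place $v$ we write $q=q_v$ for the order of
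the residue field and $p$ for its characteristic. The places $2,\sqrt5,3$ have
$q=4,5,9$, and the next values of $q$ are $11,19,29$.

An $\cO_v$-lattice of even rank, with $Q$ integral on it, is called {\it unimodular} if
$\det B$ is a unit. There are two such lattices of rank $4$. We denote the non-split
one by $U^-$; its determinant is a non-square. For a lattice of odd rank we put
$\delta=\frac12\det B$. If $\delta$ is a unit, the lattice is a sum of hyperbolic planes
and a line, so it is determined by $\delta$ modulo squares of units.

Let $T$ be a finite set of finite places. We say that $L$ has {\it type $T$} if $Q$ is
integral on $L$ and
\begin{itemize}
\item[-] for $v\notin T$, $\delta=\delta(L)$ is a unit at $v$;
\item[-] for $v\in T$, $L_v\cong U^-\perp\la\pi_v\ra$ with $\pi_v$ a uniformizer.
\end{itemize}
Then $T$ is the set of finite places where $G$ is not split, and $\#T$ is even
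\cite[\S2.3]{B}. The type prescribes the ideal $(\delta)$, and
$\delta<0<\sigma(\delta)$. So it determines $\delta$ up to the square of a unit, and
therefore the genus of $L$. Modulo squares, $\theta(SO(L_v))$ is $\cO_v^\times$ for
$v\notin T$ and $k_v^\times$ for $v\in T$. By strong approximation
\cite[\S104]{OM} the genus has one class. Thus {\it $L$ is determined by $T$ up to
isometry.} We write $\Gamma_T$ for the orientation-preserving subgroup of $SO(L)$.

For $T=\emptyset$ we have $L=H_4\perp\la-\phi\ra$. Here and below a root lattice is
normalized so that $Q=1$ on the roots. In this case $SO(L)$ is the Coxeter group
$[5,3,3,3]$ \cite[\S5.6]{B}.

\subsection{}\label{closure}
Let $\Omega_v$ be the kernel of $\theta$ on $SO(L_v)$. It is the image of a parahoric
subgroup of $Spin(V_v)$. It is an extension of the simple group
$$S_v=PSp_4(q)\quad(v\notin T),\qquad S_v=PSL_2(q^2)\quad(v\in T)$$
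by a normal pro-$p$ subgroup. By strong approximation, the closure of $SO(L)$ in
$\prod_vSO(L_v)$ consists of those $(g_v)$ for which there is a $T$-unit $a$ with
$\sigma(a)>0$ and $\theta(g_v)=a$ for all $v$. The closure $\widehat\Gamma_T$ of
$\Gamma_T$ is obtained by taking $a$ totally positive. In particular
$\Omega=\prod_v\Omega_v$ is normal in $\widehat\Gamma_T$, with quotient
$(\Z/2)^{\#T}$.

\subsection{}\label{model}
We will need a model of $L_2$. Let $F\subset E$ be the unramified extensions of $k_2$
of degrees $2$ and $4$, let $\tau$ be the Frobenius of $E/k_2$, and put
$\bar x=\tau^2x$. Write $F=k_2(\sqrt\Delta)$ with $\Delta\equiv1\bmod4$. The lattice
$\cO_E$ with
$$Q(x)=\Tr_{F/k_2}(x\bar x),\qquad B(x,y)=\Tr_{E/k_2}(x\bar y)$$
is unimodular. It is non-split, because the group $C\subset E^\times$ of $17$-th roots
of unity acts on it by isometries. Whether or not $2\in T$, we may therefore write
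$$L_2=\cO_E\perp\cO_2e,\qquad Q(e)=\delta\Delta .$$
The normalizer of $C$ in $SO(L_2)$ consists of the maps
$$x\mapsto t\,\tau^i(x),\quad e\mapsto(-1)^ie\qquad(t\bar t=1,\ i\in\Z/4).\eqno(1)$$
We denote by $n$ the map with $t=1$, $i=1$.

Let $W$ be the quotient of $L/2L$ by the radical of $B$. It has dimension $4$ over
$\F_4$. The image $\overline G$ of $SO(L_2)$ in $GL(W)$ is $Sp_4(4)$ if $2\notin T$
and $O_4^-(4)=SL_2(16).2$ if $2\in T$. The kernel is a pro-$2$ group. By \ref{closure},
$\Gamma_T$ maps onto $\overline G$; when $2\in T$, an element $r_er_u$ with
$u\in\cO_E$ and spinor norm $2$ maps to a transvection. In both cases $C$ gives a
Sylow $17$-subgroup of $\overline G$, whose normalizer is the image $C{:}4$ of
$\la C,n\ra$. We write $C{:}2$ for its dihedral subgroup of order $34$.

\subsection{}\label{finite}
\begin{lemma}
The group $\Gamma_T$ contains $A_5$. It also contains a finite subgroup $\Phi$ whose
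image in $\overline G$ is conjugate into $C{:}2$, where $\#\Phi=4$ for $T=\emptyset$,
$\#\Phi=8$ for $T=\{2,\sqrt5\}$, and $\#\Phi=2$ otherwise.
\end{lemma}
\begin{proof}
The root lattice $H_3$ has $\delta=2-\phi$, which is a unit. Every $L_v$ has a
unimodular summand $U$ of rank $4$, and $U$ represents all units. For a suitable
$u\in U$ with $Q(u)$ a unit, the complement of $u$ in $U$ has the same $\delta$ as
$H_3\otimes\cO_v$, and so is isometric to it. There is no obstruction at the real
places. By the Hasse--Minkowski theorem, some lattice in the genus of $L$ contains
$H_3$, with the embedding at $2$ just described (cf.\ \cite[102:5]{OM}). By \ref{LT}
the same is true of $L$. So $\Gamma_T$ contains the rotation group $A_5$ of $H_3$,
and $H_3/2H_3$ embeds in $W$.

Let $\alpha,\beta$ be the two orthogonal simple roots of $H_3$, and put
$$g=r_\alpha r_\beta.\eqno(2)$$
This is $-1$ on a plane $\la1,1\ra$, and $\theta(g)=1$. For both $h=g$ and $h=n^2$, the
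map $h-1$ has rank $2$ on $W$ and $B(x,hx)$ is not identically zero on $W$. Such
involutions form one conjugacy class in $Sp_4(4)$ \cite{AS}. In $O_4^-(4)$ they lie
in $SL_2(16)$, which has one class of involutions. So the image of $g$ is conjugate
into $C{:}2$, and in general we take $\Phi=\la g\ra$.

For $T=\emptyset$ choose $H_3\subset H_4$, and let $\varepsilon$ be $-1$ on $H_4$ and $1$
on its complement. Then $\varepsilon\equiv1\bmod2$, and we take
$\Phi=\la g,\varepsilon\ra$.

For $T=\{2,\sqrt5\}$ consider the lattice with basis $\alpha_1,\dots,\alpha_5$ and
$$
(B(\alpha_i,\alpha_j))=\begin{pmatrix}4&-2&0&0&0\\-2&2&-1&0&0\\0&-1&2&-\phi&0\\
0&0&-\phi&2&-1\\0&0&0&-1&2\end{pmatrix},
$$
which belongs to the Coxeter diagram $[4,3,5,3]$. The lower right principal minors are
$2$, $3$, $4-2\phi$, $5-4\phi$, $-4\sqrt5$, so the signatures are as required. The unit
$5-4\phi=1+4(1-\phi)$ is a non-square at $2$ and at $\sqrt5$. Hence this lattice has
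type $\{2,\sqrt5\}$ and may be identified with $L$.

The vectors $\alpha_1$, $\alpha_1+2\alpha_2$ and $\alpha_1+2\alpha_2+2\alpha_3$ are
mutually orthogonal, have $Q=2$, and reduce to the radical of $L/2L$. The reflections
in them preserve $L$ and act trivially on $W$. Their even products form a Klein four
group. This group is normalized by the involution $r_{\alpha_2}r_{\alpha_5}$, whose
image lies in $SL_2(16)$. Together they generate the required group of order $8$.
\end{proof}

We will repeatedly use the fact that the order of a finite subgroup divides the
index of any torsion-free subgroup.

\section{The volume formula}

\subsection{}\label{vol}
A maximal arithmetic subgroup of $G(k)$ is the normalizer of the image $\Lambda$ of a
principal arithmetic subgroup of $Spin(V)$, defined by parahoric subgroups $P_v$
\cite[Proposition~1.4]{BP}. The index of $\Lambda$ in its normalizer is a power of
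$2$, as one sees from the spinor norm. Since $\zeta_k(-1)=1/30$ and
$\zeta_k(-3)=1/60$, Prasad's formula \cite{P} (see also \cite[\S2]{Em}) gives
$$\chi(\Lambda)=\frac1{7200}\prod_v\lambda_v,\eqno(3)$$
where $\lambda_v$ is $(q^2-1)(q^4-1)$ divided by the prime-to-$p$ part of the order of
the reductive quotient of $P_v$. The possible values are
$$
\begin{array}{ll}
1,\quad q^2+1,\quad(q+1)(q^2+1),\quad(q+1)^2(q^2+1)&\text{if $G$ splits at $v$},\\[2pt]
q^2-1,\quad(q-1)(q^2+1),\quad(q^2-1)(q^2+1)&\text{otherwise}.
\end{array}
$$
The first value in each row belongs to the lattices of \ref{LT}. By \ref{closure},
$$\chi(\Gamma_T)=\frac{c_T}{7200},\qquad c_T=\prod_{v\in T}\frac{q_v^2-1}2.\eqno(4)$$

Let $d_v>1$ denote the odd part of $q_v^2+1$. Its prime factors are $1$ modulo $4$.
Since $q_v\equiv0,\pm1\bmod5$, {\it they are all at least $13$.}

\subsection{}\label{list}
\begin{prop}
Let $\Gamma\backslash\Hy^4$ be a compact orientable arithmetic manifold with Euler
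characteristic $\chi\le14$. Then $\Gamma$ is conjugate to a subgroup of one of the
groups $\Gamma_T$ of Table~1, where $\p$ is a place over $11$ and
$N=[\Gamma_T:\Gamma]$.
\end{prop}
$$
\def\arraystretch{1.4}
\begin{array}{|c||c|c|c|c|c|}
\hline
T&\emptyset&\{2,\sqrt5\}&\{2,3\}&\{\sqrt5,3\}&\{\sqrt5,\p\}\\ \hline
\chi(\Gamma_T)&1/7200&1/80&1/24&1/15&1/10\\ \hline
N&7200\chi&80\chi&24\chi&15\chi&10\chi\\ \hline
\end{array}
$$
\begin{center}{\sc Table 1}\end{center}

\begin{proof}
By \cite[Theorem~5.5]{B} and \cite[Theorem~$5.5'$]{BA}, a compact orientable arithmetic
$4$-manifold with $\chi\le16$ is defined over $\Q(\sqrt5)$. Choose a maximal arithmetic
group containing $\Gamma$. By (3), a prime greater than $5$ which divides some
$\lambda_v$ also divides $\chi$. As $\chi$ is even and at most $14$, no $\lambda_v$ is
divisible by $q_v^2+1$. So each $P_v$ stabilizes a lattice as in \ref{LT} for some
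multiple of $Q$. Since the narrow class number is $1$, one totally positive rescaling
of $Q$ serves for all $v$. The maximal group normalizes every $P_v$, so it preserves
these lattices, and $\Gamma\subset\Gamma_T$ for some $T$.

By Lemma~\ref{finite}, $60$ divides $N$, so $\chi$ is an integer multiple of
$c_T/120$. For $q=4,5,9,11,19,29$ we have
$$(q^2-1)/2=15/2,\ 12,\ 40,\ 60,\ 180,\ 420.$$
Therefore $\#T\le2$. The pairs with residue fields of orders $(4,11)$ and $(4,19)$ have
$c_T/120=15/4$ and $45/4$, which would make $\chi$ divisible by $15$. All other pairs
outside the table have $c_T/120\ge18$.
\end{proof}

The theorems just quoted also assert that $\Gamma\subset\Gamma_\emptyset$. However,
the other four entries of Table~1 have numerator $1$ as well, so the numerator argument
does not discard them. For this reason we use only the assertion about the field, and
treat all five cases.

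\section{Orbifolds}

\subsection{}\label{setup}
In this section $\Gamma\subset\Gamma_T$ is as in Proposition~\ref{list}. Let $K$ be its
closure in $\widehat\Gamma_T$ and $N'=[\widehat\Gamma_T:K]$. This is the degree of the
largest congruence orbifold lying between $\Gamma\backslash\Hy^4$ and
$\Gamma_T\backslash\Hy^4$. If $\Gamma$ is a congruence group, then
$\Gamma=\Gamma_T\cap K$ and $N'=N$.
\medskip

\begin{prop}
Suppose that $N/N'$ is a power of $2$. Then $T$ is $\emptyset$, $\{2,\sqrt5\}$ or
$\{2,3\}$, and after conjugation the image $\overline\Gamma$ of $\Gamma$ in
$\overline G$ satisfies $C\subset\overline\Gamma\subset C{:}4$.
\end{prop}

The proof occupies the rest of the section. By Table~1 and Lemma~\ref{finite},
$$\text{the odd part of $N'$ divides $3^3\cdot5^3\cdot7$},\eqno(5)$$
and $N'$ is divisible by $15$, and by $225$ if $T=\emptyset$. Since $\Omega_v$ is
normal in $\widehat\Gamma_T$, the index of $K_v=K\cap\Omega_v$ in $\Omega_v$ divides
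$N'$. Hence the image of $K_v$ in $S_v$ has order divisible by $d_v$.

We use the classical lists of maximal subgroups of $PSL_2(q^2)$ and $PSp_4(q)$
\cite[Tables 8.1, 8.2, 8.12--8.14]{BHR}. Here $q$ is $p$ or $p^2$, and the lists give
the following statement.

\medskip\noindent
$(*)$ {\it A proper subgroup of $S_v$ of order divisible by $d_v$ lies in a maximal
subgroup of index $q^2(q^2-1)/2$. This maximal subgroup is of the form $PSL_2(q^2).2$
if $v\notin T$, and is dihedral of order $2d_v$ if $v\in T$.}

\subsection{}\label{odd}
Let $v$ be an odd place, and suppose first that $K_v$ maps onto $S_v$. The kernel of
$\Omega_v\to S_v$ has a central filtration whose quotients are copies of the Lie algebra
of $S_v$ and, for $v\in T$, of the natural module of $O_4^-(q)$. As $p$ is odd, these
modules have no trivial composition factor. A non-trivial irreducible
$\F_p[S_v]$-module has dimension at least $4$, because $p$ has order at least $4$ modulo
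a prime dividing $d_v$. The group $K_v$ cuts out a submodule in each quotient, so
$[\Omega_v:K_v]$ is either $1$ or divisible by $p^4$. By (5) it is $1$.

If $K_v$ does not map onto $S_v$, then $q^2(q^2-1)/2$ divides $N'$ by $(*)$. By (5)
this forces $q=5$. Then $300$ divides $N$, and Table~1 shows that $T=\emptyset$.

\subsection{}\label{five}
Let us exclude this last possibility. Put $w=\sqrt5$. We have
$\widehat\Gamma_\emptyset=\Omega$, and $K$ contains $\Omega_v$ for $v\ne2,w$. If $A$
is the projection of $K$ to $\Omega_w$, then
$$N'=[\Omega_w:A]\,[\Omega_2:K_2].\eqno(6)$$
The image of $K_w$ in $PSp_4(5)$ lies in a subgroup $PSL_2(25).2$. Its order is divisible
by $13$, and by (5) also by $5$. So it contains $PSL_2(25)$, whose proper subgroups
of order divisible by $13$ have order at most $26$. The image of $A$ normalizes that of
$K_w$, so it is a proper subgroup too. It therefore has index at most $2$ in a maximal
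subgroup $X\cong PSL_2(25).2$, and $[\Omega_w:A]=300\cdot2^a5^b$.

Since $9$ divides $N'$, the second factor in (6) is divisible by $3$. So the image of
$K_2$ in $Sp_4(4)$ is proper and non-trivial. The image of $K$ normalizes it, and hence
lies in a maximal subgroup $Y\cong SL_2(16).2$. Thus $\Gamma$ is contained in the
preimage $\Gamma'$ of $X\times Y$ under the surjection
$\Gamma_\emptyset\to S_w\times S_2$, and
$$\chi(\Gamma')=300\cdot120/7200=5.$$

Consider the group $\Phi=\la g,\varepsilon\ra$ of Lemma~\ref{finite}. Its image in $S_2$
is conjugate into $Y$, because $Y$ contains a conjugate of $C{:}2$. The group $X$ is the
stabilizer of a non-degenerate line in $L/wL$ with non-split complement, and all such
lines are conjugate. The group $\Phi$ acts by scalars on a non-degenerate plane of
$L/wL$. This plane contains lines of both square classes, so the image of $\Phi$ in
$S_w$ is conjugate into $X$. Consequently $\Gamma'$ contains a conjugate of $\Phi$, and
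$\chi\ge4\cdot5$, a contradiction. We have proved that in all cases
$$K\supset\prod_{v\ne2}\Omega_v.\eqno(7)$$

\subsection{}\label{two}
By (7), the index of $\overline\Gamma$ in $\overline G$ has the same odd part as $N'$.
So $\overline\Gamma\cap S_2$ is a proper subgroup of $S_2$, and we may assume that it
contains $C$.

If $T=\{\sqrt5,3\}$ or $\{\sqrt5,\p\}$, then $\overline\Gamma$ lies in a subgroup
$Y\cong SL_2(16).2$ of index $120$. The preimage of $Y$ in $\Gamma_T$ has Euler
characteristic $8$ or $12$, and it contains a conjugate of $g$. So $\chi\ge16$, a
contradiction.

If $2\in T$, then $\overline\Gamma\cap S_2\subset C{:}2$ by $(*)$, so $C$ is normal in
$\overline\Gamma$.

Finally let $T=\emptyset$. Since $\#Sp_4(4)=2^8\cdot225\cdot17$, the order of
$\overline\Gamma$ is prime to $15$. By $(*)$, $\overline\Gamma$ lies in a group
$SL_2(16).2$. It meets $SL_2(16)$ in a proper subgroup containing $C$, which must be
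$C$ or $C{:}2$. Again $C$ is normal in $\overline\Gamma$. This proves
Proposition~\ref{setup}.\qed

\section{$4$-Manifolds}

\subsection{}\label{sign}
We write $(\ ,\ )_v$ for the Hilbert symbol. The following computation is the source of
both theorems.
\medskip

\begin{lemma}
Let $T\subset\{2,\sqrt5,3\}$, and let $m\in SO(L_2)$ be of the form {\rm(1)} with $i=1$.
Suppose that $\theta(m)$ is the class of a $T$-unit $a$ with $\sigma(a)>0$. Then $m^2$ is
an involution whose $(-1)$-eigenspace is a plane $\la b,b\ra$, and
$$(b,-1)_2={\rm sign}(a).$$
Moreover, $\theta(n)=\delta$.
\end{lemma}
\begin{proof}
By Hilbert's Theorem 90 there is $z\in E^\times$ with $t\,\tau(z)=z$. Then
$m(zx)=z\,\tau(x)$, so $m$ has characteristic polynomial $X^4-1$ on $E$. The element
$c=z\bar z$ is fixed by $\tau$ and has even valuation, and $Q(z)=2c$. The decomposition
of $E$ into the kernels of $m-1$, $m+1$ and $m^2+1$ gives
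$$E\cong\la2c\ra\perp\la2c\Delta\ra\perp\la b,b\ra .$$
Here the last plane has an orthogonal basis $x,mx$, and the second coefficient is found
from the determinant. On the plane, $m$ is a rotation through a right angle, which has
spinor norm $2$. Hence, modulo squares,
$$\theta(m)=2\cdot2c\Delta\cdot Q(e)=c\delta .$$
For $m=n$ we may take $z=c=1$, which gives the last assertion.

We have $(2,-1)_2=(-1,-1)_2=1$, and $(y,\Delta)_2=-1$ exactly when $y$ has odd valuation.
So the Hasse invariant $\prod_{i<j}(a_i,a_j)_2$ of the above diagonal form is
$$(2c,-1)_2\,(2c,\Delta)_2\,(b,-1)_2=-(c,-1)_2\,(b,-1)_2 .$$
On the other hand $U^-$ is the sum of a hyperbolic plane and the norm form of $\cO_F$.
So $E\cong\la1,-1,1,-\Delta\ra$, whose Hasse invariant is $1$. Therefore
$$(b,-1)_2=-(c,-1)_2=-(a\delta,-1)_2 .$$
At an odd place, either $a\delta$ is a unit, or $q\in\{5,9\}$ and $-1$ is a square. In both
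cases $(a\delta,-1)_v=1$. Also $\sigma(a\delta)>0$. Hilbert reciprocity now gives
$(a\delta,-1)_2={\rm sign}(a\delta)=-{\rm sign}(a)$.
\end{proof}

\subsection{}\label{thm1}
\begin{theorem}
Every compact congruence hyperbolic $4$-manifold $M$ has $\chi(M)\ge8$. If $M$ is
orientable, then $\chi(M)\ge16$.
\end{theorem}
\begin{proof}
By \ref{def} it suffices to treat the orientable case. Suppose that $\chi\le14$. Then
Proposition~\ref{setup} and (7) apply, and $\Gamma=\Gamma_T\cap K$.

{\bf 1.} We claim that $\overline\Gamma\ne C{:}4$. Assume the contrary. By Sylow's
theorem we may choose the model of \ref{model} so that the projection of $K$ to
$SO(L_2)$ contains $C$. By the Frattini argument, $K$ has an element whose component $m$
at $2$ normalizes $C$ and acts on it as $\tau$. The square of this element lies in
$\Omega$, so $m^2\in K_2$ by (7). As $\theta(m)$ is the class of a totally positive
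$T$-unit, Lemma~\ref{sign} gives $(b,-1)_2=1$. This means that
$\la b,b\ra\cong\la1,1\ra$ over $k_2$.

By Witt's theorem, $m^2=h_2gh_2^{-1}$ for some $h_2\in O(V_2)$, where $g$ is the global
involution (2). The fixed space of $g$ has dimension $3$, so its orthogonal group contains
elements of any prescribed determinant and spinor norm. We may therefore assume that $h_2$
comes from $Spin(V_2)$. By strong approximation there is $h\in G(k)$, coming from
$Spin(V)$, which is as close as we like to $h_2$ at $2$ and lies in $\Omega_v$ for all
$v\neq2$. The group $K_2$ is open in the kernel of $\theta$ on $SO(V_2)$. Hence $hgh^{-1}$
lies in $K_2\times\prod_{v\ne2}\Omega_v\subset K$. It is then an involution in $\Gamma$,
which is impossible.

{\bf 2.} So $\Gamma$ lies in the preimage $\Gamma'\subset\Gamma_T$ of $C{:}2$. The index of
$C{:}2$ is $28800$ in $Sp_4(4)$ and $240$ in $O_4^-(4)$. For
$T=\emptyset,\ \{2,\sqrt5\},\ \{2,3\}$ we get $\chi(\Gamma')=4,\ 3,\ 10$, respectively. By
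Lemma~\ref{finite}, $\Gamma'$ contains a subgroup of order $4,\ 8,\ 2$. Thus
$\chi\ge16,\ 24,\ 20$, and each of these contradicts $\chi\le14$.
\end{proof}

\subsection{}\label{constr}
We now construct an extremal manifold. Let $L=H_4\perp\la-\phi\ra$ and $\cG=SO(L_2)$, and
let $\cG(i)$ be the kernel of reduction modulo $2^i$. The group scheme $SO(L_2)$ is smooth
and semisimple, and $\cG/\cG(1)=SO_5(4)\cong Sp_4(4)$. For $i\ge1$ the map
$1+2^iX\mapsto X$ identifies $\cG(i)/\cG(i+1)$ with the Lie algebra
$\g\subset{\rm End}(L/2L)$.

Write $\g=\g^C\oplus\m$, where $\m$ consists of the elements whose average over $C$ is
zero. On a generator $\zeta$ of $C$ the roots take the values
$\zeta^{\pm1},\zeta^{\pm4},\zeta^{\pm3},\zeta^{\pm5}$, none of which is $1$. So
$\#\g^C=16$. Comparing orders, we see that
$$T_i=\{t\in1+2^i\cO_E\mid t\bar t=1\}\subset\cG(i)$$
maps onto $\g^C$. Let $\cM\subset\cG(1)$ be the preimage of $\m$, and put
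$$D=\la C,n\ra\,\cM,\qquad\Gamma_*=SO(L)\cap D .$$
This is a congruence subgroup of level $4$ in the Coxeter group $[5,3,3,3]$.

\subsection{}\label{thm2}
\begin{theorem}
The group $\Gamma_*$ is torsion-free, and $\Gamma_*\backslash\Hy^4$ is a compact
non-orientable congruence manifold with $\chi=8$. Its orientable double cover is a
congruence manifold with $\chi=16$.
\end{theorem}
\begin{proof}
{\bf 1.} We first bound the index. We have $[\cG:D]=14400\cdot16$. By \ref{closure} the
closure of $SO(L)$ in $\cG$ is $\cG'=\theta^{-1}\{1,\delta\}$. Since $(\delta,-1)_2=-1$, the
class of $\delta$ is neither $1$ nor $\Delta$. As $\cO_2^\times$ has $8$ square classes,
$[\cG:\cG']=4$.

The spinor norm is compatible with reduction modulo $4$, so
$\theta(\cG(2))\subset\{1,\Delta\}$. Modulo $\Delta$ it therefore induces a $C$-invariant
homomorphism on $\g$, which must vanish on $\m$. Also $\theta(n)=\delta$. Hence
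$\theta(D)\subset\la\delta,\Delta\ra$ and $[D:D\cap\cG']\le2$. It follows that
$$[SO(L):\Gamma_*]=[\cG':D\cap\cG']\le14400\cdot16\cdot2/4,$$
that is, $\chi(\Gamma_*)\le8$. By Theorem~\ref{thm1} it remains only to prove that
$\Gamma_*$ is torsion-free.

The image of $D$ in $Sp_4(4)$ has order $68$, and $G(k)$ has no element of order $17$. So
an element $\gamma\in\Gamma_*$ of prime order must be an involution.

{\bf 2.} Suppose that $\gamma\in\cG(1)$, so that $\gamma\in\cM$. Then $\gamma=1-2P$ for an
orthogonal projection $P$ of $L$. We get $L=L^+\perp L^-$, where $L^-=PL$ has even rank and
is unimodular at all finite places. If the rank were $2$, the discriminant of $L^-$ would
define a quadratic extension of $k$ which is unramified at all finite places and complex
at $\sigma$. This is impossible, since the narrow class number is $1$.

So $L^+$ has rank $1$, and it reduces to the radical $R$ of $L/2L$. Let $P_0$ be the
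projection of $L_2$ onto $\cO_E$, which commutes with $C$. Modulo $2$, the difference
$P-P_0$ lies in ${\rm Hom}(W,R)$, where $C$ has no non-zero invariants. Hence the average
of $P$ over $C$ is $P_0\neq0$ modulo $2$. This contradicts $\gamma\in\cM$.

{\bf 3.} Suppose that $\gamma\notin\cG(1)$. After conjugation by $C$ it lies in $n^2\cM$.
We claim that it is conjugate in $\cG$ to $n^2t$ with $t\in T_2$.

Over $\overline\F_2$ the involution $n^2$ permutes the eigenspaces of $C$ in $\m$ without
fixing any of them. So every $n^2$-invariant element of $\m$ has the form $Y+n^2Y$ with
$Y\in\m$. Assume inductively that a conjugate of $\gamma$ equals $n^2tx$, where $t\in T_2$
and $x\in\cG(i)$ has class $X\in\m$. This holds for $i=1$ with $t=1$. Both $\gamma$ and
$n^2t$ are involutions, so $n^2X=X$ and $X=Y+n^2Y$. Conjugation by an element of $\cG(i)$
of class $Y$ moves $x$ into $\cG(i+1)$. Multiplying $t$ by an element of $T_{i+1}$, we can
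arrange that the new class again lies in $\m$. This process converges, which proves the
claim.

Thus $\gamma$ is conjugate to the map $x\mapsto s\bar x$, $e\mapsto e$, with $s\in T_2$.
Choose $u\in\cO_E$ with $u+\bar u=1$, and put $z=u+s\bar u$. Then $z\equiv1\bmod4$ and
$s\bar z=z$. The $(-1)$-eigenspace of $n^2$ is the $F$-line
$\Pi_0=\{x\in E\mid\bar x=-x\}$. The $(-1)$-eigenspace $\Pi\subset V$ of $\gamma$ is
isometric over $k_2$ to $z\Pi_0$. By Lemma~\ref{sign}, applied with $a=\delta<0$,
$$\Pi_0\cong\la b_0,b_0\ra,\qquad(b_0,-1)_2=-1.\eqno(8)$$

The determinant of $z\Pi_0$ is $N_{F/k_2}(z\bar z)$. An element $1+4y$ of $F$ or of $k_2$,
with $y$ integral, is a square exactly when the residue of $y$ has trace zero over $\F_2$.
So if $z\bar z$ were a non-square in $F$, this determinant would be $\Delta$. But the
determinant of $\Pi$ is $\theta(\gamma)\in\{1,\delta\}$. Hence $z\bar z=f^2$ with $f\in F$,
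and multiplication by $z/f$ is an isometry from $\Pi_0$ to $z\Pi_0$.

It follows that $\theta(\gamma)=1$. So $\Pi\cong\la b,b\ra$ over $k$, where $b$ is totally
positive because of the signatures of $V$. At an odd place $\Pi\cap L_v$ is an orthogonal
summand of $L_v$, hence unimodular, and so $(b,-1)_v=1$. By reciprocity $(b,-1)_2=1$. This
contradicts (8), since $(b,-1)_2$ is the Hasse invariant of $\Pi$ at $2$.
\end{proof}

\subsection{}
A rational homology sphere of even dimension is orientable and has $\chi=2$. Combining
Theorem~\ref{thm1} with \cite[Theorem~1]{Em}, we obtain that {\it no congruence hyperbolic
manifold of even dimension is a rational homology sphere.} We also see that the least index
of a torsion-free congruence subgroup of $[5,3,3,3]$ is $115200$, which is the index reached
in \cite{CM} and \cite{Long}.

\subsection{}\label{rem}
Any smaller arithmetic manifold must come from a non-congruence subgroup, and for these we
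have only the following restriction. {\it If a compact orientable $4$-manifold covers a
congruence orbifold with degree a power of $2$, then $\chi\ge8$.} Indeed, if $\chi\le14$,
then $N/N'$ is a power of $2$ and Proposition~\ref{setup} applies. In its three cases the
preimage of $C{:}4$ in $\Gamma_T$ has Euler characteristic $2$, $3/2$ and $5$, and contains
a subgroup of order $4$, $8$ and $2$.

By the proof of Proposition~\ref{list}, a compact orientable arithmetic manifold with
$\chi=2$ has $T=\emptyset$. We conclude that the index of its group in its congruence
closure would have to be divisible by $3$ or by $5$. We do not know whether such a subgroup
of $[5,3,3,3]$ exists.

\begin{thebibliography}{BHR}
\bibitem[AS]{AS} M.~Aschbacher, G.~Seitz, Involutions in Chevalley groups over fields of
even order, Nagoya Math. J. 63 (1976), 1--91.
\bibitem[B1]{B} M.~Belolipetsky, On volumes of arithmetic quotients of $SO(1,n)$, Ann. Scuola
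Norm. Sup. Pisa Cl. Sci. (5) 3 (2004), 749--770.
\bibitem[B2]{BA} M.~Belolipetsky, Addendum to: On volumes of arithmetic quotients of
$SO(1,n)$, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (5) 6 (2007), 263--268.
\bibitem[BP]{BP} A.~Borel, G.~Prasad, Finiteness theorems for discrete subgroups of bounded
covolume in semi-simple groups, Publ. Math. IH\'ES 69 (1989), 119--171.
\bibitem[BHR]{BHR} J.~Bray, D.~Holt, C.~Roney-Dougal, The Maximal Subgroups of the
Low-Dimensional Finite Classical Groups, Cambridge Univ. Press, 2013.
\bibitem[CM]{CM} M.~Conder, C.~Maclachlan, Compact hyperbolic $4$-manifolds of small volume,
Proc. Amer. Math. Soc. 133 (2005), 2469--2476.
\bibitem[D]{Davis} M.~Davis, A hyperbolic $4$-manifold, Proc. Amer. Math. Soc. 93 (1985),
325--328.
\bibitem[E]{Em} V.~Emery, On compact hyperbolic manifolds of Euler characteristic two,
Algebr. Geom. Topol. 14 (2014), 853--861.
\bibitem[L]{Long} C.~Long, Small volume closed hyperbolic $4$-manifolds, Bull. London Math.
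Soc. 40 (2008), 913--916.
\bibitem[O]{OM} O.~T.~O'Meara, Introduction to Quadratic Forms, Springer, 1963.
\bibitem[P]{P} G.~Prasad, Volumes of $S$-arithmetic quotients of semi-simple groups, Publ.
Math. IH\'ES 69 (1989), 91--117.
\bibitem[PY]{PY} G.~Prasad, S.-K.~Yeung, Fake projective planes, Invent. Math. 168 (2007),
321--370.
\bibitem[RT]{RT} J.~Ratcliffe, S.~Tschantz, The volume spectrum of hyperbolic $4$-manifolds,
Experiment. Math. 9 (2000), 101--125.
\end{thebibliography}

\end{document}
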